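# Endpoint and logarithmic partial regularity for Hall magnetohydrodynamics on the plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae and Wolf constructed weak solutions of the three-component Hall-MHD system on $\mathbb R^2$ whose singular set has parabolic Hausdorff dimension at most two. Under the same hypotheses, we prove that the singular set has zero two-dimensional parabolic Hausdorff measure. More strongly, it is null for the gauge $\rho^2|\log\rho|^\kappa$ for every $\kappa<2/3$. The set of singular times is null for the gauge $s|\log s|^\kappa$ for every $\kappa<2$.

## 1. Introduction

Let $Q=\mathbb R^2\times(0,T)$ with $T<\infty$. For $u,B:Q\to\mathbb R^3$, with the convention $\partial_3=0$, consider

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p&=\operatorname{curl}B\times B+f,\\
\partial_tB-\Delta B&=\operatorname{curl}\big((u-\operatorname{curl}B)\times B+g\big),\\
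\operatorname{div}u=\operatorname{div}B&=0 .
\end{aligned}\tag{1.1}
$$

A *weak solution* is a distributional solution with $u,B\in V^2:=L^\infty_tL^2_x\cap L^2_tH^1_x$. For $z=(x,t)$ put

$$K_\rho(x)=x+(-\rho,\rho)^2,\qquad Q_\rho(z)=K_\rho(x)\times(t-\rho^2,t+\rho^2).$$

The cylinders $Q_\rho(z)$ are the balls of the parabolic metric. We omit the centre when it is the origin.

Our hypotheses are those of [3]. The initial data $u_0,B_0\in L^2$ are divergence free, $f,g\in L^2(Q)$, and $g\in\mathcal M^{2,\lambda}_{\rm loc}(Q)$ for some $2<\lambda<4$. The last condition means that $\int_{Q_\rho(z)}|g|^2\le C\rho^\lambda$ for small $\rho$, locally uniformly in $z$. Set

$$\alpha=(\lambda-2)/2\in(0,1).$$

Let $\Sigma$ be the relatively closed set of points of $Q$ having no neighbourhood on which $B\in C^{\alpha,\alpha/2}$. As in the proof in [3], regularity refers to $B$, since a force $f\in L^2$ can make $u$ discontinuous even when $B=0$.

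Write $\mathcal P^\beta$ for parabolic Hausdorff measure, and define

$$\mathcal P^{2,\kappa}(E)=\lim_{\delta\to0}\ \inf\Big\{\sum_i\rho_i^2|\log\rho_i|^\kappa:\ E\subset\bigcup_iQ_{\rho_i}(z_i),\ \rho_i<\delta\Big\}.$$

### Previous results

Chae and Wolf [3, Theorems 1.2 and 5.1] constructed a weak solution for which $B$ is Hölder continuous, with any exponent below $\alpha$, outside a closed set that is $\mathcal P^\beta$-null for every $\beta>2$. To my knowledge this is still the best bound on the space-time singular set. It allows an entire plane $\mathbb R^2\times\{t\}$ to be singular.

Stationary weak solutions are regular [4]. Without forces, Jung and Shin [9] proved that Leray–Hopf solutions are eventually smooth. For those solutions, local well-posedness in $H^1$ and weak–strong uniqueness (see [9, §2]) also imply that the singular times have Lebesgue measure zero.

### The new result

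**Theorem 1.** *Under the above hypotheses, (1.1) has a weak solution with data $(u_0,B_0)$ such that:*

**(a)** *$\mathcal P^{2,\kappa}(\Sigma)=0$ for every $0\le\kappa<2/3$. In particular $\mathcal P^2(\Sigma)=0$, and every time slice of $\Sigma$ has zero area.*

**(b)** *The projection of $\Sigma$ onto the time axis has zero Hausdorff measure for the gauge $s|\log s|^\kappa$, for every $0\le\kappa<2$.*

*These conclusions hold for every limit of the approximation used in [3]. They also hold for every weak solution satisfying the local energy inequality (2.4) below.*

The case $\kappa=0$ of (a) is the analogue for (1.1) of the Caffarelli–Kohn–Nirenberg theorem [2], and is already new. The Hölder exponent also reaches the endpoint $\alpha$. We do not claim that the dimension is strictly below two, or that the logarithmic exponents are optimal.

### Method

There are two obstacles at the endpoint. First, the Hall term is quasilinear, so the threshold for $\varepsilon$-regularity depends on the local mean of $B$. The set where these means are unbounded is controlled in [3] only for $\beta>2$. Second, the local energy inequality is not known to survive passage to the limit.

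We show that, outside a null set, the means at scale $2^{-k}$ grow at most like $k^{1+\kappa+\varepsilon}$ (§4). We then show that the dissipation near such singular points loses a fraction much larger than $1/k$ per scale (§§5–6). The usual Caccioppoli inequality loses a full factor of the mean, which is too much for this purpose. We use instead an energy inequality for the increments $B(x)-B(y)$, in which the mean enters only multiplied by the length of the increment.

The use of dissipation in hollowed neighbourhoods of the singular set comes from the logarithmic improvements of [2] by Choe–Lewis [5] and Lei–Ren [10]. We also use Widman's hole filling [11], a two-point energy balance in the spirit of Duchon–Robert [7], and a limiting dissipation measure as in Wu [12].

## 2. Preliminaries

Suprema in time are essential suprema. We write $\rho_j=2^{-j}$.

### The approximating sequence

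Let $\delta_n\downarrow0$ and $\chi_n=(1+\delta_n|B_n|)^{-1}$. The approximation of [3] is

$$
\begin{aligned}
\partial_tu_n-\Delta u_n+\nabla p_n&=\chi_n(u_n\times\operatorname{curl}u_n+\operatorname{curl}B_n\times B_n)+f,\\
\partial_tB_n-\Delta B_n&=\operatorname{curl}\big((u_n-\operatorname{curl}B_n)\times\chi_nB_n+g\big).
\end{aligned}\tag{2.1}
$$

We use only the following facts from [3, §4]. System (2.1) has divergence-free solutions with data $(u_0,B_0)$, bounded in $V^2$ uniformly in $n$. A subsequence converges in $L^2_{\rm loc}$ to a weak solution $(u,B)$ of (1.1). Recall also that $V^2\subset L^4(Q)$, by Ladyzhenskaya's inequality.

Dropping the index $n$, the magnetic equation has the form

$$\partial_tB=\operatorname{div}F,\qquad F=\nabla B+A(B)\nabla B+G. \tag{2.2}$$

Here $A(v)$ is the linear operator on $3\times2$ matrices defined by

$$A(v)\nabla\varphi:\nabla\varphi'=\Big(\operatorname{curl}\varphi\times\frac{v}{1+\delta|v|}\Big)\cdot\operatorname{curl}\varphi' .$$

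Uniformly in $\delta\ge0$,

$$A(v)^*=-A(v),\quad A(0)=0,\quad |A(v)-A(v')|\le C|v-v'|,\quad |G|\le C(|g|+|u||B|). \tag{2.3}$$

If $\delta>0$, then $F\in L^2$, so we may test with $\phi B$. Thus for $0\le\phi\in C_c^\infty(Q)$ and a.e. $t$,

$$\frac12\int\phi|B|^2(t)+\int^t\!\!\int\phi|\nabla B|^2\le\int^t\!\!\int\Big(\frac12\phi_t|B|^2-F:(B\otimes\nabla\phi)-\phi\,G:\nabla B\Big). \tag{2.4}$$

By (2.2), we may replace $B$ by $B-c$ in $|B|^2$ and in $B\otimes\nabla\phi$, for any constant vector $c$.

All terms in (2.4) are also integrable when $\delta=0$. If a weak solution of (1.1) satisfies (2.4), we take $(u_n,B_n)=(u,B)$ and $\delta_n=0$. This treats both cases of Theorem 1 together.

Passing to a subsequence, $|\nabla B_n|^2\,dx\,dt$ converges weakly-$*$ on $Q$ to a finite measure

$$\mu\ge|\nabla B|^2\,dx\,dt.$$

Fix an even function $0\le\eta\in C_c^\infty(K_1)$ with $\int\eta=1$ and $\eta>0$ on $\overline{K_{1/2}}$. Put $\eta_\rho=\rho^{-2}\eta(\cdot/\rho)$ and define the spatial means

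$$m_\rho=\eta_\rho*B.$$

For fixed $x$ and $\rho$, (2.2) bounds $\partial_t(\eta_\rho*B_n)(x,\cdot)$ in $L^2(0,T)$. Hence $(\eta_\rho*B_n)(x,\cdot)\to m_\rho(x,\cdot)$ locally uniformly.

Conditions (2.2)–(2.4) are invariant under the rescaling $(B,u,g)\mapsto(B,\rho u,\rho g)(x_0+\rho x,t_0+\rho^2t)$. We use the scale-invariant quantities

$$
\begin{aligned}
X(z,\rho,c)&=\rho^{-2}\|B-c\|_{L^2(Q_\rho(z))},\\
Y(z,\rho,c)&=X(z,\rho,c)+\rho^{-1}\|\nabla B\|_{L^2(Q_\rho(z))},\\
H(z,\rho)&=\rho^{-1}\|g\|_{L^2(Q_\rho(z))}+\|u\|_{L^4(Q_\rho(z))}.
\end{aligned}
$$

A subscript $n$ indicates that they are computed for $(u_n,B_n)$.

### Two basic estimates

**Lemma 2.** *Let $\mathcal L=\partial_t-\operatorname{div}((I+A_0)\nabla)$, where $A_0$ is constant and skew.*

*(a) If $F\in L^{4/3}(\mathbb R^2\times(t_1,t_2))$, there is a solution of $\mathcal LZ=\operatorname{div}F$ with zero data at $t_1$ and $\|Z\|_2\le C\|F\|_{4/3}$. The constant is absolute.*

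*(b) Let $\Lambda\ge1$ and $|A_0|\le C\Lambda$. If $\Theta\in L^2(Q_{1/2})$ solves $\mathcal L\Theta=0$, then*

$$|\Theta|+|\nabla\Theta|+|\partial_t\Theta|\le C\Lambda^6\|\Theta\|_{L^2(Q_{1/2})}\quad\text{on }Q_{1/4}.$$

*Proof.* (a) By density, assume $F\in C_c^\infty$, and solve by the Fourier transform. Given $\psi\in C_c^\infty$, solve $\mathcal L^*\varphi=\psi$ with $\varphi(t_2)=0$, and test with $-\Delta\varphi$. The skew term vanishes, so

$$\|\nabla\varphi\|_{L^\infty L^2}+\|\nabla^2\varphi\|_2\le C\|\psi\|_2.$$

Hence $\|\nabla\varphi\|_4\le C\|\psi\|_2$, and $|\int Z\cdot\psi|=|\int F:\nabla\varphi|\le C\|F\|_{4/3}\|\psi\|_2$.

(b) By mollification, assume $\Theta$ is smooth. Testing with $\zeta^2\Theta$, for a cutoff $\zeta$, bounds $\|\Theta\|_{L^\infty L^2}+\|\nabla\Theta\|_2$ on a smaller cylinder by $C\Lambda\|\Theta\|_2$. Applying this successively to spatial derivatives bounds $\Theta$ in $L^\infty_tH^4_x(Q_{1/4})$ by $C\Lambda^5\|\Theta\|_2$. Sobolev embedding and the equation finish the proof. ∎

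**Lemma 3.** *For small $\rho$ we have $H_n(z,\rho)\le C\rho^\alpha$, uniformly in $n$ and locally uniformly in $z\in Q$. The same bound holds for the limit.*

*Proof.* As observed in [3], the Hall term cancels in the equation for $V=B_n+\operatorname{curl}u_n\in L^2(Q)$. Thus $\widetilde V=tV$ solves, with zero initial data,

$$\partial_t\widetilde V-\Delta\widetilde V=\operatorname{curl}\big(\chi_nu_n\times\widetilde V+t(f+g)\big)+V.$$

Regard this as a linear equation for $\widetilde V$. Galerkin's method and Ladyzhenskaya's inequality give a solution $\widehat V\in V^2$ with

$$\frac d{dt}\|\widehat V\|_2^2+\|\nabla\widehat V\|_2^2\le C(1+\|u_n\|_4^4)\|\widehat V\|_2^2+C\big(\|f+g\|_2^2+\|V\|_2^2\big).$$

By Gronwall's lemma, $\widehat V$ is bounded in $V^2$ uniformly in $n$.

The difference $Z=\widetilde V-\widehat V\in L^2(Q)$ solves $\partial_tZ-\Delta Z=\operatorname{curl}(\chi_nu_n\times Z)$. Suppose it vanishes up to time $t_1$. Lemma 2(a) and uniqueness for the heat equation give $\|Z\|_2\le C\|u_n\|_4\|Z\|_2$, with norms over $\mathbb R^2\times(t_1,t_2)$. Using successive short intervals, we get $Z=0$.

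Consequently $u_n$ is bounded in $L^\infty(t_0,T;H^1)$ for each $t_0>0$. It is therefore bounded in $L^{4/(1-\alpha)}(\mathbb R^2\times(t_0,T))$. Hölder's inequality and the hypothesis on $g$ give the claim. ∎

## 3. An $\varepsilon$-regularity criterion with polynomial threshold

In this section $B\in V^2$ is any field satisfying (2.2)–(2.4) on $Q_1$. We abbreviate $X=X(0,1,c)$, $Y=Y(0,1,c)$ and $H=H(0,1)$.

**Lemma 4.** *There is an absolute $h_0>0$ such that, if $\Lambda\ge1$, $|c|\le\Lambda$ and $H\le h_0$, then*

$$\|B-c\|_{L^\infty L^2(Q_{1/2})}+\|\nabla B\|_{L^2(Q_{1/2})}+\|B-c\|_{L^4(Q_{1/2})}\le C(\Lambda X+Y^2+\Lambda H).$$

*Proof.* Let $w=B-c$. Take a cutoff $\zeta\in C_c^\infty(Q_1)$ equal to one on $Q_{1/2}$, and put

$$\mathcal N=\|\zeta^2w\|_{L^\infty L^2}+\|\zeta^2\nabla B\|_2.$$

Ladyzhenskaya's inequality gives $\|\zeta^2w\|_4\le C(\mathcal N+X)$. Hence $\|\zeta^2G\|_2\le CH(\Lambda+\mathcal N+X)$.

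At a.e. time, the embedding $W^{1,1}(\mathbb R^2)\subset L^2$ gives

$$\|\zeta^3|w|^2\|_{L^2_x}\le C\mathcal N\big(\|\nabla B\|_{L^2(K_1)}+\|w\|_{L^2(K_1)}\big).$$

Thus $\int\zeta^3|w|^2|\nabla B|\le C\mathcal NY^2$. Inequality (2.4) for $w$, with $\phi=\zeta^4$, now yields

$$\mathcal N^2\le C\big[X^2+\Lambda X\mathcal N+Y^2\mathcal N+H(\Lambda+\mathcal N+X)(\mathcal N+X)\big].$$

For small $h_0$, Young's inequality proves the lemma. ∎

**Lemma 5.** *There is $N_0=N_0(\alpha)$ with the following property. Suppose $\Lambda\ge2$, $|c|\le\Lambda$, and*

$$Y\le\Lambda^{-N_0},\qquad H(z,\rho)\le\Lambda^{-N_0}\rho^\alpha\quad\text{whenever }Q_\rho(z)\subset Q_1.$$

*Then $\|B\|_{C^{\alpha,\alpha/2}(Q_{1/4})}\le C(\Lambda,\alpha)$.*

*Proof.* We first prove a one-step estimate, assuming only $|c|\le2\Lambda$ and $Y+H\le\min(1,h_0)$. Let $e=Y^2+H$ and $A_0=A(c)$. Then

$$\mathcal L(B-c)=\operatorname{div}F_1,\qquad F_1=(A(B)-A(c))\nabla B+G.$$

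By Lemma 4,

$$\|F_1\|_{L^{4/3}(Q_{1/2})}\le C\big(Y\|B-c\|_{L^4(Q_{1/2})}+\Lambda H\big)\le C\Lambda e.$$

Lemma 2(a) gives a decomposition $B-c=Z+\Theta$ on $Q_{1/2}$, with $\|Z\|_2\le C\Lambda e$ and $\mathcal L\Theta=0$. Put $c'=c+\Theta(0)$. For $\theta\le1/8$, Lemma 2(b) gives

$$|c'-c|\le C\Lambda^7(Y+H),\qquad X':=X(0,2\theta,c')\le C\Lambda^6\theta Y+C\Lambda^7\theta^{-2}e.$$

If $|c'|\le3\Lambda$, $X'\le1$ and $H\le\theta h_0$, then Lemma 4 on $Q_{2\theta}$ gives

$$Y(0,\theta,c')\le C_1\Lambda^7\theta Y+C_1\Lambda^8\theta^{-2}(Y^2+H).$$

Choose $\theta=\Lambda^{-N_1}\le1/8$, with $N_1=N_1(\alpha)$ so large that $C_1\Lambda^7\theta\le\theta^\alpha/4$ and $\theta^\alpha\le1/2$. There is then $N_2=N_2(\alpha)$ such that $Y+H\le\Lambda^{-N_2}$ implies

$$Y(0,\theta,c')\le\tfrac12\theta^\alpha Y+\Lambda^{N_2}H,\qquad|c'-c|\le\Lambda^{N_2}(Y+H).$$

Iterate this at any $z\in Q_{1/2}$, starting with radius $1/2$ and $c_0=c$. Put $\varepsilon=4\Lambda^{N_1+N_2-N_0}$. For large $N_0$, induction gives vectors $c_i$ with

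$$Y(z,\theta^i/2,c_i)\le\varepsilon\theta^{i\alpha},\qquad|c_i-c|\le4\Lambda^{N_2}\varepsilon\le1.$$

The parabolic Campanato characterization of Hölder spaces [6] completes the proof. ∎

## 4. Growth of the local means

We return to the limit $B$. For $a,b>0$, consider two conditions at a point $z=(x,t)\in Q$, each required for all large $j$:

$$\mu(Q_{\rho_j}(z))\le j^a\rho_j^2, \tag{$D_a$}$$

$$\sup_{|s-t|\le4\rho_j^2}|m_{\rho_j}(x,s)|\le j^b. \tag{$M_b$}$$

Let $\Gamma=|\nabla B|+|u|+|g|\in L^2(Q)$. Then $|F|\le C(1+|B|)\Gamma$, and Lemma 3 gives

$$\int_{Q_\rho(z)}\Gamma^2\le C\mu(Q_\rho(z))+C\rho^{2+2\alpha}. \tag{4.1}$$

At each time put $\gamma_1=\rho^{-1}\|\Gamma\|_{L^1(K_\rho(x))}$ and $\gamma_2=\|\Gamma\|_{L^2(K_\rho(x))}$. Poincaré's inequality and (2.2) give, at the point $x$,

$$
\begin{aligned}
|m_\rho-m_{\rho/2}|&\le C\gamma_1,\\
|\partial_tm_\rho|+|\partial_tm_{\rho/2}|&\le C\rho^{-3}\int_{K_\rho(x)}|F|\le C\rho^{-2}\big((1+|m_\rho|)\gamma_1+\gamma_2^2\big).
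\end{aligned}\tag{4.2}
$$

**Lemma 6.** *(i) Condition $(D_a)$ implies $(M_b)$ for every $b>2+a$.*

*(ii) If $0\le\kappa<a<1$ and $b>1+a$, then $(D_a)$ and $(M_b)$ hold outside a $\mathcal P^{2,\kappa}$-null set.*

*Proof.* **Step 1: a sufficient condition.** Assume $(D_a)$. By (4.1), there is $j_0$ such that $\int_{Q_{3\rho_j}(z)}\Gamma^2\le Cj^a\rho_j^2$ for $j\ge j_0$.

Fix a large $k$ and a time $s$ with $|s-t|\le4\rho_k^2$. Put $\Lambda=k^b$. For $j_0\le j\le k$ define

$$I_j=[s-\rho_j^2/\Lambda,\ s],\qquad\pi_j=\Lambda\rho_j^{-3}\int_{K_{\rho_j}(x)\times I_j}\Gamma.$$

Thus $\pi_j$ is the average of $\gamma_1$ over $I_j$, for $\rho=\rho_j$. The box $K_{\rho_j}(x)\times I_j$ lies in $Q_{3\rho_j}(z)$. We claim that $(M_b)$ follows from

$$\sum_{j=j_0}^k(\pi_j+j^a)=o(\Lambda)\quad\text{as }k\to\infty,\text{ uniformly in }s. \tag{4.3}$$

Suppose $|m_{\rho_j}(x,s)|\le\Lambda$. By (4.2) and Gronwall's lemma, on $I_j$ we have

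$$1+|m_{\rho_j}|\le(1+\Lambda+Cj^a)e^{C\pi_j/\Lambda}\le C\Lambda.$$

By (4.2) again, both $m_{\rho_j}$ and $m_{\rho_{j+1}}$ oscillate by at most $C(\pi_j+j^a)$ on $I_j$. At some time in $I_j$ they differ by at most $C\pi_j$. Therefore

$$|m_{\rho_{j+1}}(x,s)-m_{\rho_j}(x,s)|\le C(\pi_j+j^a).$$

Since $m_{\rho_{j_0}}$ is bounded, (4.3) and induction give $|m_{\rho_k}(x,s)|\le\Lambda$ for large $k$. This proves the claim.

The Cauchy–Schwarz inequality gives

$$\pi_j\le C\Big(\Lambda\rho_j^{-2}\int_{Q_{3\rho_j}(z)}\Gamma^2\Big)^{1/2}\le C(\Lambda j^a)^{1/2}. \tag{4.4}$$

This implies (4.3) when $b>2+a$, and proves (i).

**Step 2: splitting by size.** Now let $a,b,\kappa$ be as in (ii). For $j\ge1$ define the measures

$$\nu_j=\Gamma^2\,\mathbf 1_{\{1<\rho_j\Gamma\le j^3\}}\,dx\,dt.$$

Suppose that $z$ satisfies $(D_a)$ and

$$\sum_jj^{-a}\rho_j^{-2}\nu_j(Q_{3\rho_j}(z))<\infty. \tag{4.5}$$

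Split the integral defining $\pi_j$ into three parts.

- The part where $\rho_j\Gamma\le1$ is at most $4$.
- The part where $\rho_j\Gamma>j^3$ is at most $C\Lambda j^{a-3}$, and also at most $C(\Lambda j^a)^{1/2}$. Its sum over $j$ is $o(\Lambda)$, by dominated convergence.
- The remaining part is at most $C(\Lambda\rho_j^{-2}\nu_j(Q_{3\rho_j}(z)))^{1/2}$, as in (4.4). By (4.5) and Cauchy–Schwarz, its sum over $j\le k$ is $O((\Lambda k^{1+a})^{1/2})$.

Since $b>1+a$, condition (4.3) holds. Hence so does $(M_b)$.

**Step 3: the exceptional sets.** If $(D_a)$ fails at $z$, then for every $J$ there is $j\ge J$ with $\rho_j^2j^\kappa\le J^{\kappa-a}\mu(Q_{\rho_j}(z))$. Vitali's covering lemma shows that these points form a $\mathcal P^{2,\kappa}$-null set.

It remains to treat (4.5). At any point, the indices $j$ with $1<\rho_j\Gamma\le j^3$ lie in $[j_*,j_*+3\log_2j_*]$, where $j_*$ is the least such index. Consequently

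$$\sum_jj^{\kappa-a}\nu_j(Q)\le C\|\Gamma\|_2^2.$$

Consider the nested half-open dyadic boxes $\mathsf R$ of size $\rho_j\times\rho_j\times\rho_j^2$, $j\ge1$. Put

$$h(\mathsf R)=\rho_j^2j^\kappa,\qquad c_{\mathsf R}=j^{-a}\rho_j^{-2}\,\nu_j\Big(\bigcup_{z\in\mathsf R}Q_{3\rho_j}(z)\Big).$$

Bounded overlap gives $\sum c_{\mathsf R}h(\mathsf R)<\infty$. For $\ell>0$, let $\mathcal C_\ell$ consist of the boxes satisfying

$$\sum_{\mathsf R'\supsetneq\mathsf R}c_{\mathsf R'}\le\ell<\sum_{\mathsf R'\supseteq\mathsf R}c_{\mathsf R'}.$$

Each family $\mathcal C_\ell$ covers the set where (4.5) fails, and

$$\int_0^\infty\sum_{\mathsf R\in\mathcal C_\ell}h(\mathsf R)\,d\ell=\sum_{\mathsf R}c_{\mathsf R}h(\mathsf R)<\infty.$$

That set therefore has covers with arbitrarily small total cost, so it is $\mathcal P^{2,\kappa}$-null. (This is a dyadic form of the weighted covering argument in [8, 2.10.24].) ∎

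## 5. Dissipation cannot concentrate on a thin set

The next lemma is the main estimate. The bound $\Lambda$ on the mean appears only through $\Lambda r$, where $r$ is a free parameter.

**Lemma 7.** *Let $P\ge2$, $P^{-1}\le\tau\le1$, $P^{-1}\le r\le1/4$ and $0<\varepsilon\le1$. Put $\Omega_s=K_s\times(-s\tau,s\tau)$. Let $B\in V^2$ satisfy (2.2)–(2.4) on $\Omega_1$. For a measurable set $W\subset\Omega_1$, put*

$$D=\int_{\Omega_1}|\nabla B|^2,\qquad d=\int_{\Omega_1\setminus W}|\nabla B|^2.$$

*Assume that*

$$D\le P,\qquad\sup_{|t|<\tau}\int_{K_1}|B|^2\le P,\qquad\sup_{|t|<\tau}|m_{1/2}(0,t)|\le\Lambda,$$

$$\|1+|B|\|_{L^4(W)}+\|G\|_{L^2(\Omega_1)}\le\varepsilon.$$

*Then, with an absolute constant $C$,*

$$\int_{\Omega_{1/2}}|\nabla B|^2\le C\Big(1+\Lambda r+\frac{r^2}\tau+D\Big)d+C\frac{d^2}{r^2}+P^C\varepsilon. \tag{5.1}$$

*Proof.* Write $w=B(x,t)-B(y,t)$, and define

$$\mathcal E(s)=\sup_{|t|<s\tau}\iint_{K_s\times K_s}\eta_r(x-y)|w|^2\,dx\,dy+\int_{\Omega_s}|\nabla B|^2.$$

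Then $\mathcal E(s)\le CP$. Fix $1/2\le s<s'\le1$, and put

$$\sigma=s'-s,\qquad M=\mathcal E(s')^{1/2}/r\le P^C.$$

**Step 1: the energy of increments.** Take a cutoff $\psi\in C_c^\infty(\Omega_{s'})$ equal to one on $\Omega_s$, with $|\nabla\psi|+\tau|\psi_t|\le C/\sigma$. Set

$$\Phi=\eta_r(x-y)\psi(x,t)\psi(y,t),\qquad\phi=\int\Phi\,dy,\qquad\Psi=(\nabla_x+\nabla_y)\Phi.$$

Then $\phi$ is bounded below on $\Omega_s$ by a positive absolute constant, and $|\Psi|\le C\sigma^{-1}\eta_r(x-y)$. By symmetry,

$$\frac14\iint\Phi|w|^2=\frac12\int\phi|B|^2-\frac12\iint\Phi\,B(x)\cdot B(y).$$

Apply (2.4) to the first term. The second has a smooth kernel, so it can be differentiated in time using (2.2). We have

$$\nabla\phi=\int\Psi\,dy,\qquad\int B(y)\otimes\nabla_x\Phi\,dy=\int\big(B(y)\otimes\Psi+\Phi\nabla B(y)\big)dy.$$

It follows that

$$
\begin{aligned}
&\frac14\iint\Phi|w|^2(t)+\int^t\!\!\int\phi|\nabla B|^2\\
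&\quad\le\int^t\!\!\iint\Big(\frac14\Phi_t|w|^2+\Phi F(x):\nabla B(y)-F(x):(w\otimes\Psi)-\Phi\,G(x):\nabla B(x)\Big).
\end{aligned}
$$

Write $F=F_0+G$. The terms containing $G$ contribute at most $\sigma^{-1}P^C\varepsilon$. Hence

$$\mathcal E(s)\le C\int(T_1+T_2+T_3)\,dt+\sigma^{-1}P^C\varepsilon, \tag{5.2}$$

where

$$T_1=\iint|\Phi_t||w|^2,\quad T_2=\Big|\iint\Phi F_0(x):\nabla B(y)\Big|,\quad T_3=\iint|\Psi||F_0(x)||w|.$$

Interchanging $x$ and $y$ and using skew symmetry removes the mean from $T_2$:

$$\iint\Phi\,A(B(x))\nabla B(x):\nabla B(y)=\frac12\iint\Phi\,[A(B(x))-A(B(y))]\nabla B(x):\nabla B(y). \tag{5.3}$$

**Step 2: localization at scale $r$.** Divide $K_{s'}$ into congruent square cells with side in $[r/8,r/4]$. Let $q$ range over all blocks of $9\times9$ cells. There are at most $Cr^{-2}$ blocks, and they have bounded overlap. Any $x,y\in K_{s'}$ with $\eta_r(x-y)\ne0$ lie in a common block.

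Fix a time with $|t|<s'\tau$, and let $W_t$ be the slice of $W$. Let $c_q$ be the mean of $B$ over $q$, let $v_q=|B-c_q|$, and put

$$e_q=\|v_q\|_{L^2(q)},\quad I_q=\int_q|\nabla B|,\quad J_q=\int_q|\nabla B|v_q,\quad d_q=\|\nabla B\|_{L^2(q\setminus W_t)}.$$

For points in equal or adjacent cells, $\eta_r(x-y)\ge r^{-2}/C$. So the $L^2$ deviation of $B$ from its mean on a cell is at most $CrM$, and the means on adjacent cells differ by at most $CM$.

Any two cells are joined by a chain of at most $C/r$ adjacent cells. Thus $|c_q-m_{1/2}(0,t)|\le CM/r$. Together with the Sobolev–Poincaré inequality and the $L^2$ bound on $B$, this gives

$$e_q\le C\min(rM,I_q),\qquad r|c_q|\le\Lambda r+CM,\qquad|c_q|\le P^C. \tag{5.4}$$

Using $|w|\le v_q(x)+v_q(y)$ and (5.3), we obtain

$$T_1\le\frac C{\sigma\tau}\sum_qe_q^2,\qquad T_2\le\frac C{r^2}\sum_qI_q(I_q+J_q),\qquad T_3\le C(T_3'+T_4), \tag{5.5}$$

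where

$$T_3'=\frac1\sigma\sum_q\Big[(1+|c_q|)\Big(J_q+\frac{I_qe_q}r\Big)+\frac{J_qe_q}r\Big],\qquad T_4=\frac1\sigma\sum_q\int_q|\nabla B|v_q^2.$$

**Step 3: the terms $T_1,T_2,T_3'$.** Put $\xi(t)=1+\|\nabla B(t)\|_{L^2(K_1)}$, so that $\int\xi^2dt\le CP$. Call $t$ *good* if

$$\int_{W_t}(1+|B|)^4\le\varepsilon^2.$$

The remaining, *bad*, times have measure at most $\varepsilon^2$.

At a.e. time,

$$T_1+T_2+T_3'\le\sigma^{-1}P^C\xi.$$

For $T_1$ and $T_3'$ this follows from $e_q,|c_q|\le P^C$ and $I_q,J_q\le P^C\xi$. For $T_2$, integrate by parts in $y$ in its definition and use $\|F_0\|_{L^1(K_1)}\le P^C\xi$. By Cauchy–Schwarz, the bad times therefore contribute at most $\sigma^{-1}P^C\varepsilon$.

At a good time, splitting $q$ along $W_t$ gives

$$I_q\le Crd_q+\varepsilon\xi,\qquad J_q\le d_qe_q+P^C\varepsilon\xi.$$

Combine these with (5.4). Up to additive errors of at most $P^C\varepsilon\xi^2$,

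$$e_q^2+I_q^2\le Cr^2d_q^2,\quad I_qJ_q\le Cr^2Md_q^2,\quad J_q+\frac{I_qe_q}r\le Crd_q^2,\quad\frac{J_qe_q}r\le CrMd_q^2.$$

Since $\int\sum_qd_q^2\,dt\le Cd$, we conclude from (5.4) and (5.5) that

$$\int(T_1+T_2+T_3')\,dt\le\frac C\sigma\Big[\Big(1+\Lambda r+\frac{r^2}\tau+M\Big)d+P^C\varepsilon\Big]. \tag{5.6}$$

**Step 4: the cubic term.** The part of $\int T_4\,dt$ lying in $W$ is at most

$$\sigma^{-1}P^CD^{1/2}\|1+|B|\|_{L^4(W)}^2\le\sigma^{-1}P^C\varepsilon.$$

For the other part, use Ladyzhenskaya's inequality for functions of mean zero on $q$:

$$\|v_q\|_{L^4(q)}^2\le Ce_q\|\nabla B\|_{L^2(q)}\le CrM\|\nabla B\|_{L^2(q)}.$$

It gives

$$\int T_4\,dt\le\frac C\sigma\big(rM\sqrt{dD}+P^C\varepsilon\big). \tag{5.7}$$

**Step 5: absorption.** Insert (5.6) and (5.7) into (5.2), and recall that $rM=\mathcal E(s')^{1/2}$. Young's inequality gives

$$\mathcal E(s)\le\frac18\mathcal E(s')+\frac C{(s'-s)^2}\Big[\Big(1+\Lambda r+\frac{r^2}\tau+D\Big)d+\frac{d^2}{r^2}+P^C\varepsilon\Big].$$

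Iterate along $s_i=1-2^{-i-1}$. Since $\mathcal E$ is bounded and $\sum8^{-i}4^i<\infty$, this proves (5.1). ∎

## 6. Hole filling

**Proposition 8.** *Let $a>0$ and $b\ge1$. Let $S\subset\Sigma$ be relatively compact in $Q$. Suppose the inequalities $(D_a)$ and $(M_b)$ hold for all $z\in S$ and all $j\ge j_0$, with a common $j_0$. Assume one of the following:*

*(i) $a<1$ and $a+2b<4$;*

*(ii) $a<2$, and for all $(x,t)\in S$ and $j\ge j_0$,*

$$\mu\big(\mathbb R^2\times(t-\rho_j^2,t+\rho_j^2)\big)\le j^a\rho_j^2. \tag{6.1}$$

*Then there is $\vartheta>0$ such that, for all small $\rho$, the set $S$ can be covered by at most*

$$\rho^{-2}\exp(-|\log\rho|^\vartheta)$$

*cylinders of radius $\rho$.*

*Proof.* **Step 1: bounds at points of $S$.** We claim that there is $N$ such that, for all $z\in S$ and all $\rho=\rho_j$ with $j$ large (uniformly in $z$),

$$\mu(Q_\rho(z))\ge j^{-N}\rho^2, \tag{6.2}$$

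$$\limsup_{n\to\infty}\Big(\rho^{-2}\|B_n\|^2_{L^\infty L^2(Q_\rho(z))}+\rho^{-4}\int_{Q_\rho(z)}(1+|B_n|)^4\Big)\le j^N. \tag{6.3}$$

Put $E=\rho^{-2}\mu(Q_\rho(z))+\rho^{2\alpha}$ and $c=m_\rho(z)$, so that $|c|\le j^b$. Poincaré's inequality, (4.1), (4.2) and $(M_b)$ give $X(z,\rho,c)\le C(j^bE^{1/2}+E)$. By the strong $L^2_{\rm loc}$ convergence and the definition of $\mu$,

$$\limsup_nY_n(z,\rho/2,c)\le C(j^bE^{1/2}+E). \tag{6.4}$$

Take $N>2b(N_0+1)$. If (6.2) fails for a large $j$, then $E\le2j^{-N}$. By (6.4) and Lemma 3, Lemma 5 applies to $B_n$ on $Q_{\rho/2}(z)$, with $\Lambda=j^b$, for all large $n$. The resulting Hölder bound passes to $B$, contradicting $z\in\Sigma$.

For (6.3), use $E\le2j^a$ in (6.4) and apply Lemma 4. This gives a bound polynomial in $j$ on $Q_{\rho/4}(z)$. Shift the index and enlarge $N$.

**Step 2: parameters.** Let $k$ be large and $\Lambda=(3k)^b$.

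- In case (i), choose $\gamma$ with $b-1<\gamma<1-a/2$, and put $r=k^{-\gamma}$, $\tau=1$.
- In case (ii), put $r=k^{-b}$, $\tau=r^2$.

Let $\theta=2^{-L}$ with $L=\lceil N'\log_2k\rceil$. The constant $N'$ is fixed below. Exponents denoted by $C$ will not depend on $N'$ or $k$.

For $z\in S$ and dyadic $R\in[2^{-2k},2^{-k}]$, define

$$\Omega_s(z)=z+K_{sR}\times(-s\tau R^2,s\tau R^2),\qquad U_\rho=\bigcup_{z'\in S}Q_\rho(z').$$

For large $k$, every radius at which we use (6.1)–(6.3), $(D_a)$ or $(M_b)$ lies in $[2^{-3k},2^{2-k}]$.

**Step 3: the set $W=U_{\theta R}\cap\Omega_1(z)$ is thin.** Take a maximal $\theta R$-separated subset $\{z_i\}$ of $S\cap Q_{2R}(z)$. The cylinders $Q_{\theta R/2}(z_i)$ are disjoint and lie in $Q_{4R}(z)$. By (6.2) and $(D_a)$, there are at most $k^C\theta^{-2}$ of them.

The cylinders $Q_{2\theta R}(z_i)$ cover $W$. Hence (6.3) gives

$$\limsup_nR^{-4}\int_W(1+|B_n|)^4\le k^C\theta^2.$$

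After rescaling $R$ to one, Lemma 3 and (6.3) also give $\|G_n\|_{L^2(\Omega_1)}\le k^C2^{-\alpha k}$ for large $n$. Thus Lemma 7 applies to the rescaled $B_n$, for all large $n$, with $P=k^C$ and $\varepsilon=k^C\theta^{1/2}$. The hypothesis on the mean follows from $(M_b)$ at radius $R/2$ and the uniform convergence of the means.

**Step 4: the local inequality for $\mu$.** Put

$$D_0=\frac{\mu(\Omega_{1/2}(z))}{R^2},\qquad D=\frac{\mu(\overline{\Omega_1(z)})}{R^2},\qquad d=\frac{\mu(\overline{\Omega_1(z)}\setminus U_{\theta R})}{R^2}.$$

The first set is open and the other two are compact. We may therefore let $n\to\infty$ in (5.1):

$$D_0\le C\Big(1+\Lambda r+\frac{r^2}\tau+D\Big)d+C\frac{d^2}{r^2}+k^C\theta^{1/2}.$$

By (6.2), at a radius comparable to $\sqrt\tau R$, we have $D_0\ge k^{-C}$. Fix $N'$ so large that $\varepsilon\le1$, $\theta^2\le\tau/16$, and the last term above is at most $D_0/2$.

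Since $D_0\le D$, an inequality $D_0\le Cd^2/r^2$ implies $D_0\le C\sqrt D\,d/r$. Whichever of the two remaining terms is larger, we obtain

$$D_0\le C\Big(1+\Lambda r+\frac{r^2}\tau+D+\frac{\sqrt D}r\Big)d.$$

In case (i), $D\le Ck^a$, so the coefficient of $d$ is at most $C(k^{b-\gamma}+k^a+k^{a/2+\gamma})$. In case (ii), (6.1) gives $D\le Cr^2k^a$, so the coefficient is at most $Ck^{a/2}$.

All these exponents are below one. Hence, for some fixed $\vartheta\in(0,1/3)$ and all large $k$,

$$\mu(\Omega_{1/2}(z))\le k^{1-3\vartheta}\,\mu\big(\overline{\Omega_1(z)}\setminus U_{\theta R}\big). \tag{6.5}$$

**Step 5: summation and iteration.** Choose a maximal family of points $z_i\in S$ for which the boxes $\Omega_{1/8}(z_i)$ are disjoint. The boxes $\Omega_{1/4}(z_i)$ cover $S$, so the boxes $\Omega_{1/2}(z_i)$ cover $U_{\theta R}$. The boxes $\overline{\Omega_1(z_i)}$ lie in $U_{2R}$, and their overlap is bounded by an absolute constant. Summing (6.5) gives

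$$\mu(U_{\theta R})\le Ck^{1-3\vartheta}\big(\mu(U_{2R})-\mu(U_{\theta R})\big).$$

Consequently, for some $c_0>0$,

$$\mu(U_{\theta R})\le\exp(-c_0k^{3\vartheta-1})\,\mu(U_{2R}).$$

Apply this with $R=2^{-k}(\theta/2)^i$ for $0\le i\le k/(L+1)$. For large $k$ we get

$$\mu(U_{2^{-3k}})\le\mu(Q)\exp\Big(-\frac{c_0k^{3\vartheta}}{L+1}\Big)\le\exp(-k^{2\vartheta}).$$

By (6.2), a maximal disjoint family of cylinders of radius $2^{-3k}$ centred in $S$ has at most

$$(3k)^N2^{6k}\exp(-k^{2\vartheta})$$

members. The doubled cylinders cover $S$. Given a small $\rho$, take the least $k$ with $2^{1-3k}\le\rho$. The stated covering bound follows. ∎

## 7. Proof of Theorem 1

A set $S$ as in Proposition 8 is $\mathcal P^{2,\kappa}$-null for every $\kappa$. Its time projection is covered by $\rho^{-2}\exp(-|\log\rho|^\vartheta)$ intervals of length $2\rho^2$. So that projection is null for every gauge $s|\log s|^\kappa$.

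**(a)** Let $0\le\kappa<2/3$. Since $\kappa+2(1+\kappa)<4$, we can choose $a\in(\kappa,2/3)$ and $b>1+a$ with $a+2b<4$.

By Lemma 6(ii), conditions $(D_a)$ and $(M_b)$ hold outside a $\mathcal P^{2,\kappa}$-null set. Sort the points of $\Sigma$ where they hold by the starting index $j_0$ and by a compact exhaustion of $Q$. This gives countably many sets satisfying Proposition 8(i). Hence $\mathcal P^{2,\kappa}(\Sigma)=0$.

**(b)** Let $0\le\kappa<a<2$. Apply Vitali's lemma to the time marginal of $\mu$, as in Step 3 of Lemma 6. Outside a set of times that is null for the gauge $s|\log s|^\kappa$, inequality (6.1) holds for all large $j$.

Every point lying over a remaining time satisfies $(D_a)$. By Lemma 6(i), it also satisfies $(M_4)$. The singular points over these times therefore form a countable union of sets satisfying Proposition 8(ii). Their time projection is null as well. ∎
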